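# Essential transitive actions of the Möbius group: a short proof and a missing case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the theorem of Belraouti, Deffaf, Raffed and Zeghib on compact conformal manifolds with an essential transitive group whose non-compact semisimple part is locally $\mathrm{SO}(1,n+1)$. Apart from two immediate cases, the metric at one point defines a vector cross product on $\mathbb R^n$. This identifies the manifold directly with an Einstein universe, up to finite cover. The proof also shows that one case, $\mathrm{Ein}^{7,7}$, must be added to the original classification.

## 1. Introduction

A group of conformal transformations is *essential* if it preserves no metric in the conformal class. The Einstein universe $\mathrm{Ein}^{n,n}$ is the space of null lines in $\mathbb R^{n+1,n+1}$, with the conformal structure induced on its tangent spaces $v^\perp/\mathbb Rv$. It is conformally flat, and it is doubly covered by $\mathbb S^n\times\mathbb S^n$ with the metric $-g_{\mathbb S^n}\oplus g_{\mathbb S^n}$.

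**Theorem.** *Let $(M,g)$ be a compact connected pseudo-Riemannian manifold, and let $G\subset\mathrm{Conf}(M,g)$ be a Lie group acting transitively and essentially. Suppose that the non-compact semisimple part of $G$ is locally isomorphic to $\mathrm{SO}(1,n+1)$, $n\ge1$. Then $M$ is conformally flat. More precisely, one of the following holds.*

* **(a)** *Up to the sign of $g$, $M$ is conformally equivalent to the round sphere $\mathbb S^n$.*
* **(b)** *$n=1$, and $M$ and $\mathrm{Ein}^{1,1}$ have conformally equivalent universal covers.*
* **(c)** *$n\in\{3,7\}$, and $M$ is finitely and conformally covered by the double cover $\mathbb S^n\times\mathbb S^n$ of $\mathrm{Ein}^{n,n}$.*

*Both values of $n$ occur in (c).*

### Previous work

Belraouti, Deffaf, Raffed and Zeghib [1, Theorem 1.1] state this theorem with only $n=3$ in (c). Theirs is the only earlier proof I know. It uses the structure theory of cocompact algebraic subgroups, a flatness theorem of Frances and Melnick, a computation of the Weyl tensor, and Montgomery's theorem on transitive compact subgroups. A further case analysis of subgroups of $\mathrm{SO}(n)$ handles the compact factor and the radical. The later paper [2], on semisimple groups, takes the classification of [1] as an input.

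### What is new

**A simpler proof.** None of the tools just listed is needed here, and no curvature is computed. The main new step is Lemma 3, an elementary criterion for a 3-form to define a cross product. With the explicit model of Lemma 4, it gives flatness and the classification together. From Lie theory we use only textbook facts:

* the Levi and Iwasawa decompositions;
* complete reducibility and the representations of $\mathfrak{sl}_2$;
* the unimodularity of a Lie group that has a cocompact discrete subgroup.

**A correction.** The list as printed in [1] cannot be proved, because $\mathrm{Spin}(1,8)$ acts transitively and essentially on $\mathrm{Ein}^{7,7}$. The proof of [1, Proposition 4.2] assumes that, when $\mathfrak{so}(n+1)$ is simple, an embedding into $\mathfrak{so}(n+1)\oplus\mathfrak{so}(n+1)$ with both components nonzero is conjugate to the diagonal. Triality makes this false for $\mathfrak{so}(8)$. Under the hypotheses of [1], we obtain conformal flatness for every $n$, the list of [1] for every $n\ne7$, and the corrected list for $n=7$.

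**Borrowed ideas.** The forms $q_m$ below are a standard tool; see [3]. The fixed point argument in Lemma 1 is the classical one for triangular groups [6]. The rest of Section 3 shortens arguments from [1, §3] and sharpens their conclusion to a splitting of $\mathfrak g$. The possible dimensions of cross products and the spin representations used below are classical [4, 5]. We prove all of these in the form needed.

## 2. Notation

We may assume that $G$ is connected. Indeed, the identity component $G^0$ is transitive. If it preserved a metric in $[g]$, that metric would be unique up to a constant, so $G$ would act by homotheties. These would be isometries, since the volume is finite.

Write a Levi decomposition
$$\mathfrak g=(\mathfrak s\oplus\mathfrak c)\ltimes\mathfrak r,$$
where $\mathfrak s=\mathfrak{so}(1,n+1)$, $\mathfrak c$ is compact semisimple and $\mathfrak r$ is the radical. The largest nilpotent ideal $\mathfrak n$ contains $[\mathfrak g,\mathfrak r]$. Hence $\mathfrak s+\mathfrak n$ is an ideal, and the quotient by it is the direct sum of $\mathfrak c$ and an abelian algebra. Let $S$ be the simply connected group with Lie algebra $\mathfrak s$.

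Write $\mathbb R^{1,n+1}=V\oplus\mathrm{span}(e_+,e_-)$ orthogonally, where $V$ is Euclidean of dimension $n$, the $e_\pm$ are null, and $\langle e_+,e_-\rangle=1$. Put
$$(x\wedge y)z=\langle x,z\rangle y-\langle y,z\rangle x .$$
Set $E=e_-\wedge e_+$, and $x^\pm=e_\pm\wedge x$ for $x\in V$. Then
$$\mathfrak s=V^-\oplus\mathbb RE\oplus\mathfrak{so}(V)\oplus V^+ .$$
The subalgebras $V^\pm$ are abelian, $E$ commutes with $\mathfrak{so}(V)$, and for $A\in\mathfrak{so}(V)$,
$$[E,x^\pm]=\pm x^\pm,\qquad [A,x^\pm]=(Ax)^\pm,\qquad [x^+,y^-]=x\wedge y-\langle x,y\rangle E. \tag{1}$$

For $x\neq0$, the elements $x^+,E,x^-$ span a copy of $\mathfrak{sl}_2(\mathbb R)$, and these copies generate $\mathfrak s$. So in any finite-dimensional $\mathfrak s$-module, $E$ is diagonalizable over $\mathbb R$, each $x^+$ is nilpotent, and
$$\text{a vector killed by $E$ and $V^+$ is killed by $\mathfrak s$.} \tag{2}$$
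A subscript $\lambda$, as in $\mathfrak g_\lambda$, denotes the $\lambda$-eigenspace of $\operatorname{ad}E$.

For $m\in M$, define a symmetric bilinear form on $\mathfrak g$ by
$$q_m(X,Y)=g_m(X_m,Y_m),$$
where $X_m$ is the value at $m$ of the vector field generated by $X$. The kernel of $q_m$ is the isotropy algebra of $m$. Since the action is conformal, the map $m\mapsto[q_m]\in\mathbb P(\mathrm{Sym}^2\mathfrak g^*)$ is $G$-equivariant.

Call $Y\in\mathfrak g$ *skew* for a symmetric form $q$ if it kills $q$, that is, if $q([Y,X],X)=0$ for all $X$. In that case $\operatorname{ad}Y$ preserves $\ker q$.

## 3. The isotropy algebra

**Lemma 1.** *There are a point $o\in M$ and a real number $\delta\neq0$ such that all elements of $V^++\mathfrak n$ are skew for $q=q_o$, and*
$$q(\mathfrak g_\lambda,\mathfrak g_\mu)=0\quad\text{unless}\quad\lambda+\mu=\delta. \tag{3}$$

*Proof.* Let $T$ be a linear operator with only real eigenvalues, and let $w\ne0$. Then $e^{tT}w$ is a finite sum of terms $t^je^{\lambda t}w_{j,\lambda}$. So the line $[e^{tT}w]$ converges as $t\to+\infty$, and its limit is fixed by the flow.

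List a basis of $\mathfrak n$, then a basis of $V^+$, then $E$, in such a way that each element normalizes the span of its predecessors. This is possible because $\mathfrak n$ is a nilpotent ideal. On $\mathrm{Sym}^2\mathfrak g^*$, the element $E$ is diagonalizable over $\mathbb R$ and the others are nilpotent.

Start at any point of the compact invariant set $\{[q_m]:m\in M\}$, and take limits under these flows in turn. Each flow preserves the closed set of points fixed by the earlier ones. We therefore end at a common fixed point $[q]=[q_o]$. The nilpotent operators kill $q$, and for some $\delta\in\mathbb R$,
$$q([E,X],Y)+q(X,[E,Y])=\delta\,q(X,Y).$$
This gives (3).

Let $H$ be the stabilizer of $o$, with Lie algebra $\mathfrak h=\ker q$. Let $P\supset H$ be the normalizer of $\mathfrak h$ in $G$, with Lie algebra $\mathfrak p$. Suppose that $\delta=0$. By (2), $\mathfrak s$ kills $q$, so $\mathfrak p\supset\mathfrak s+\mathfrak n$. For $h\in H$ we then have:

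* $|\det\mathrm{Ad}_h|=1$ on $\mathfrak g/\mathfrak p$, because $\mathrm{Ad}(G)$ preserves a Euclidean norm on $\mathfrak g/(\mathfrak s+\mathfrak n)$.
* $|\det\mathrm{Ad}_h|=1$ on $\mathfrak p/\mathfrak h$, because $P/H^0$ is unimodular. Indeed, its discrete subgroup $H/H^0$ is cocompact, since $P/H$ is closed in $M$.

Thus $H$ acts on $T_oM=\mathfrak g/\mathfrak h$ by conformal maps of determinant $\pm1$, hence by isometries. Then $g_o$ extends to a $G$-invariant metric in $[g]$, contrary to essentiality. $\square$

Fix $o$, $q$, $\delta$, $H$ and $\mathfrak h$ as in this proof. Since $G$ acts faithfully and transitively, $\mathfrak h$ contains no nonzero ideal of $\mathfrak g$.

**Lemma 2.** *We have $\mathbb RE+V^+\subset\mathfrak h$. Moreover $\mathfrak g=\mathfrak s\oplus\mathfrak z$, where $\mathfrak z$ is the centralizer of $\mathfrak s$.*

*Proof.* The space $\mathfrak g$ is spanned by $\mathfrak g_0$, $V^\pm$ and the $\mathfrak n_\lambda$ with $\lambda\neq0$. The element $E$ is $q$-orthogonal to each of these:

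* For $\mathfrak g_0$, this follows from (3).
* If $Y$ lies in $V^+$ or in $\mathfrak n_\lambda$, then $Y$ is skew. So $q([Y,E],E)=0$, where $[Y,E]$ is a nonzero multiple of $Y$.
* Since $x^+$ is skew, $0=q([x^+,x^-],x^-)=-|x|^2q(E,x^-)$.

Hence $E\in\mathfrak h$. Skew elements normalize $\mathfrak h$, so $V^+=[V^+,E]\subset\mathfrak h$.

Put $\mathfrak w=[\mathfrak s,\mathfrak r]\subset\mathfrak n$. By complete reducibility, $\mathfrak g=\mathfrak s\oplus\mathfrak z\oplus\mathfrak w$ as a vector space, and $[\mathfrak s,\mathfrak w]=\mathfrak w$. Since $\mathfrak w$ normalizes $\mathfrak h$, we have $[\mathbb RE+V^+,\mathfrak w]\subset\mathfrak h$. So for every $X\in\mathfrak g$, the functional $q(X,\cdot)\in\mathfrak w^*$ is killed by $E$ and $V^+$. By (2) it vanishes on $[\mathfrak s,\mathfrak w]=\mathfrak w$. Thus $\mathfrak w\subset\mathfrak h$.

The subalgebra generated by $\mathfrak w$ is normalized by $\mathfrak s$, $\mathfrak z$ and $\mathfrak w$. It is therefore an ideal of $\mathfrak g$ contained in $\mathfrak h$, and so $\mathfrak w=0$. $\square$

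We record one consequence:
$$\text{every }A\in\mathfrak{so}(V)\cap\mathfrak h\text{ is skew.} \tag{4}$$
Indeed, the one-parameter group $e^{t\operatorname{ad}A}$ preserves the line $\mathbb Rq$. It is bounded on $\mathfrak g=\mathfrak s\oplus\mathfrak z$, so it fixes $q$.

## 4. Cross products

This section is independent of $M$. Assume $n\geq 2$, and give $\mathfrak{so}(V)$ the invariant inner product $\langle A,B\rangle=-\frac12\operatorname{tr}(AB)$. It satisfies $\langle A,x\wedge y\rangle=\langle Ax,y\rangle$.

Let $J:V\to\mathfrak{so}(V)$, $x\mapsto J_x$, be a linear map with $J_xx=0$ for all $x$. Then $J_xy=-J_yx$, and
$$\varphi(x,y,z):=\langle J_xy,z\rangle=\langle x\wedge y,J_z\rangle$$
is an alternating 3-form. We call $J$ a *cross product* if, in addition, $J_x^2=-|x|^2$ on $x^\perp$ for all $x$.

Given a cross product, let $W=\mathbb R\mathbf 1\oplus V$ be the Euclidean space obtained by adding a unit vector $\mathbf 1$ orthogonal to $V$. Define skew-symmetric operators $L_x$ on $W$ by
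$$L_x\mathbf 1=x,\qquad L_xy=J_xy-\langle x,y\rangle\mathbf 1\qquad(x,y\in V).$$
Then $L_x^2=-|x|^2$, and so
$$L_xL_y+L_yL_x=-2\langle x,y\rangle. \tag{5}$$

**Lemma 3.** *Let $J:V\to\mathfrak{so}(V)$ be a nonzero linear map with $J_xx=0$ for all $x$. Suppose that*
$$[A,J_x]=J_{Ax}\qquad\text{for all }x\in V\text{ and all }A\in J(V)^\perp. \tag{6}$$
*Then a positive multiple of $J$ is a cross product, and $n\in\{3,7\}$.*

*Proof.* Since $\varphi\ne0$, we have $n\ge3$.

*Step 1: $\ker J_x=\mathbb Rx$ for $x\neq0$.* Suppose that $x,y$ are orthonormal and $J_xy=0$. Then $A=x\wedge y$ lies in $J(V)^\perp$. Since $J_x$ kills $x$ and $y$, we have $J_xA=0$, and transposing gives $AJ_x=0$. By (6),
$$J_y=J_{Ax}=[A,J_x]=0.$$
The same argument now applies to the pair $(y,z)$ for any unit vector $z\perp y$, and gives $J_z=0$. So $J=0$, a contradiction.

*Step 2: the square of $J_x$.* Let $x,y$ be orthonormal, and put
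$$p=J_xy\ne0,\qquad B=[J_p,\,x\wedge y].$$
For $A\in J(V)^\perp$, invariance of the inner product and (6) give
$$\langle A,B\rangle=\langle[A,J_p],x\wedge y\rangle=\langle J_{Ap},x\wedge y\rangle=\langle p,Ap\rangle=0.$$
So $B=J_w$ for some $w$. Both $J_p$ and $x\wedge y$ kill $p$, so $J_wp=0$. By Step 1, $w\in\mathbb Rp$, and $B$ is a multiple of $J_p$. But $B\perp J_p$ by invariance. Hence $B=0$.

It follows that $J_p$ preserves the image of $x\wedge y$, which is the plane spanned by $x$ and $y$. As $J_px\perp x$, we get
$$J_x^2y=J_xp=-J_px\in\mathbb Ry.$$
So every nonzero vector of $x^\perp$ is an eigenvector of $J_x^2$, and $J_x^2$ is a scalar $-c(x)$ on $x^\perp$. For orthonormal $x,y$ we have $c(x)=|J_xy|^2=c(y)>0$. Any two unit vectors have a common unit normal, so $c$ is constant. Rescale $J$ so that $c=1$.

*Step 3: the dimension.* For orthonormal $x,y$, the operators $L_x,L_y$ are anticommuting complex structures on $W$, by (5). So $W$ is a quaternionic vector space and $4$ divides $n+1$.

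If $n>3$, choose a unit vector $z$ orthogonal to $x$, $y$ and $J_xy$, and put
$$C=x\wedge J_yz+y\wedge J_zx+z\wedge J_xy.$$
Then $Cx=J_yz\neq0$. For $A\in J(V)^\perp$, (6) gives
$$\langle A,C\rangle=\varphi(Ax,y,z)+\varphi(x,Ay,z)+\varphi(x,y,Az)=0.$$
So $C$ is a nonzero element of $J(V)$, and it has rank $n-1$ by Step 1. By its definition it has rank at most $6$. Hence $n=7$. $\square$

For a cross product $J$, let $q_J$ be the symmetric form on $\mathfrak s$ defined by
$$q_J(A,z^-)=\langle A,J_z\rangle\qquad(A\in\mathfrak{so}(V),\ z\in V),$$
with all other pairings within or between the four summands of $\mathfrak s$ equal to zero. Since $J$ is injective, $q_J$ has rank $2n$.

**Lemma 4.** *For every cross product $J$ on $V$, the group $S$ has a conformal, transitive and essential action on $\mathrm{Ein}^{n,n}$ such that the form induced on $\mathfrak s$ at some point is a positive multiple of $q_J$.*

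*Proof.* Define $\sigma:\mathfrak{so}(V)\to\mathfrak{so}(W)$ by $\sigma(x\wedge y)=\frac14[L_x,L_y]$. From (5) we get
$$[\sigma(A),L_z]=L_{Az},\qquad \tfrac12L_xL_y=\sigma(x\wedge y)-\tfrac12\langle x,y\rangle .$$
The first identity implies that $\sigma$ is a Lie algebra homomorphism. Together they show that the following operators on $W\oplus W$ satisfy (1), and so define a representation of $\mathfrak s$:
$$E\mapsto\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
A\mapsto\begin{pmatrix}\sigma(A)&0\\0&\sigma(A)\end{pmatrix},\quad
x^+\mapsto\frac12\begin{pmatrix}0&L_x\\0&0\end{pmatrix},\quad
x^-\mapsto\begin{pmatrix}0&0\\L_x&0\end{pmatrix}.$$
They are skew-symmetric for the form
$$Q\big((a,b),(a',b')\big)=\langle a,b'\rangle+\langle a',b\rangle,$$
which has signature $(n+1,n+1)$. Hence $S$ acts conformally on the space $\mathrm{Ein}^{n,n}$ of $Q$-null lines.

At the null vector $v=(\mathbf 1,0)$ we have
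$$Ev=\tfrac12v,\qquad x^+v=0,\qquad (x\wedge y)v=(\tfrac12J_xy,\,0),\qquad z^-v=(0,z).$$
So the form induced on $\mathfrak s$ at $[v]$ is $Q(Xv,Yv)=\frac12q_J(X,Y)$. It has rank $2n$, so the orbit of $[v]$ is open.

By the Iwasawa decomposition $S=\mathrm{Spin}(n+1)\exp(\mathbb RE)\exp(V^+)$, this orbit is also an orbit of the compact group $\mathrm{Spin}(n+1)$. It is therefore closed, and equals $\mathrm{Ein}^{n,n}$. Finally, $\exp(tE)$ fixes $[v]$ and multiplies the metric at that point by $e^{-t}$, so the action is essential. $\square$

## 5. Proof of the theorem

By Lemma 2,
$$\mathfrak g=V^-\oplus\mathfrak g_0\oplus V^+,\qquad \mathfrak g_0=\mathbb RE\oplus\mathfrak{so}(V)\oplus\mathfrak z,\qquad \mathbb RE+V^+\subset\ker q.$$
Since $q\ne0$ and $\delta\neq0$, (3) forces $\delta=-2$ or $\delta=-1$.

### Case 1: $\delta=-2$

By (3), $\mathfrak g_0\subset\mathfrak h$, so the ideal $\mathfrak z$ is zero. By (4), the restriction of $q$ to $V^-$ is $\mathfrak{so}(V)$-invariant. It is thus a nonzero multiple of the Euclidean product, and $\mathfrak h=\mathfrak g_0\oplus V^+$.

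The group $G$ acts through its adjoint group $\mathrm{SO}^0(1,n+1)$ on the round sphere $\mathbb S^n$ of null lines in $\mathbb R^{1,n+1}$. There $\mathfrak h$ is the isotropy algebra of $[e_+]$, and it fixes no other point. As $H$ normalizes $\mathfrak h$, it fixes $[e_+]$.

We obtain an equivariant covering $M=G/H\to\mathbb S^n$. It is conformal up to sign, because the round metric also induces a multiple of the Euclidean product on $V^-$. For $n\geq2$ it is a diffeomorphism. For $n=1$, $M$ is a circle, which has only one conformal structure up to sign. This is (a).

### Case 2: $\delta=-1$ and $n=1$

By (3), $q$ pairs only $\mathfrak g_0=\mathbb RE\oplus\mathfrak z$ with the line $V^-$. Hence
$$\mathfrak h=(\mathbb RE\oplus V^+)\oplus\mathfrak z',$$
where $\mathfrak z'$ has codimension one in $\mathfrak z$.

Let $Z$ be the simply connected group with Lie algebra $\mathfrak z$. The universal cover of $M$ is the quotient of $S\times Z$ by the connected subgroup with Lie algebra $\mathfrak h$. It is therefore a product $\mathbb R\times\mathbb R$, with $S$ acting on the first factor and $Z$ on the second.

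Since $V^-$ and $\mathfrak z$ are $q$-isotropic, both factor directions are null at the base point, and hence everywhere. So the lifted metric is a nowhere vanishing multiple of $du\,dv$. This is the conformal structure of the universal cover of $\mathrm{Ein}^{1,1}$, which gives (b).

### Case 3: $\delta=-1$ and $n\geq2$

Again $q$ pairs only $\mathfrak g_0$ with $V^-$, so $\dim M=\operatorname{rank}q\le2n$. Define a linear map $J:V\to\mathfrak{so}(V)$ by
$$\langle A,J_x\rangle=q(A,x^-)\qquad(A\in\mathfrak{so}(V)).$$
Then $J(V)^\perp=\mathfrak{so}(V)\cap\mathfrak h$, and the elements of this space are skew by (4). We check the hypotheses of Lemma 3.

* *$J_xx=0$.* Since $y^+$ is skew and $E\in\ker q$, for every $y$ we have
$$0=q([y^+,x^-],x^-)=\langle y\wedge x,J_x\rangle=-\langle y,J_xx\rangle.$$

* *Condition (6).* For $A\in J(V)^\perp$ and every $B\in\mathfrak{so}(V)$,
$$0=q([A,B],x^-)+q(B,(Ax)^-)=\langle B,\ J_{Ax}-[A,J_x]\rangle .$$

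* *$J\neq0$.* Otherwise every $A\in\mathfrak{so}(V)$ lies in $\mathfrak h$ and is skew. For $Y\in\mathfrak z$ we would get $q(Y,(Ax)^-)=-q([A,Y],x^-)=0$. The vectors $Ax$ span $V$, because $n\geq2$. So $q(\mathfrak g_0,V^-)=0$ and $q=0$, a contradiction.

By Lemma 3, $n\in\{3,7\}$, and after multiplying $g$ by a positive constant, $J$ is a cross product. The restriction of $q$ to $\mathfrak s$ is then $q_J$, which has rank $2n\geq\dim M$. So the evaluation map $\mathfrak s\to T_oM$ is onto, with kernel $\ker q_J$.

Let $D\subset S$ be the connected subgroup with Lie algebra $\ker q_J$. It is the identity component of the stabilizer of $o\in M$, and also of the stabilizer of $[v]\in\mathrm{Ein}^{n,n}$ in Lemma 4. Thus $S/D$ is the universal cover $\mathbb S^n\times\mathbb S^n$ of $\mathrm{Ein}^{n,n}$, and the orbit map
$$\mathbb S^n\times\mathbb S^n=S/D\longrightarrow M$$
is a local diffeomorphism. It is conformal at the base point, where both metrics induce positive multiples of $q_J$. By equivariance it is conformal everywhere. Since its source is compact and $M$ is connected, it is a finite covering. This is (c).

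In all three cases $M$ is conformally flat.

### Both values in (c) occur

Let $V$ be the space of imaginary quaternions or imaginary octonions, with the usual cross product $J_xy=\operatorname{Im}(xy)$. By Lemma 4, $S$ acts transitively and essentially on $\mathrm{Ein}^{3,3}$ or $\mathrm{Ein}^{7,7}$, respectively. Since $\mathfrak s$ is simple, the image of $S$ in the conformal group is locally isomorphic to $\mathrm{SO}(1,4)$ or $\mathrm{SO}(1,8)$. So it satisfies the hypotheses of the theorem. $\blacksquare$
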